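\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}

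\begin{document}

\title{An elementary approach to polymatroids and points in flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallardo, Gonz\'alez-Anaya and Gonz\'alez compactified the moduli of weighted points in a flag of affine spaces, and identified certain compactifications with the polypermutohedral and polystellahedral varieties. We give short proofs of their two main theorems. One induction on the number of points replaces the general theory of wonderful compactifications, and an application of Nakayama's lemma replaces the combinatorics of nested fans. We also show that their Losev-Manin fibration is not a product even as an abstract variety, unless its base or its fiber is a point.
\end{abstract}

\maketitle

\section{Introduction}

Gallardo, Gonz\'alez-Anaya and Gonz\'alez \cite{GGG} showed that two families of toric varieties from the theory of polymatroids are moduli spaces of point configurations. This article gives elementary proofs of their two main theorems.

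The moduli problem is the following. Fix a \emph{cage}, that is, a tuple $\ba=(a_1,\dots,a_n)$ of integers with $a_1\geq\dots\geq a_n\geq1$. A \emph{configuration} in the coordinate flag $\CC^{a_n}\subseteq\dots\subseteq\CC^{a_1}$ is a tuple $(p_1,\dots,p_n)$ with $p_i\in\CC^{a_i}$. A \emph{weight vector} is a tuple $\bw=(w_1,\dots,w_n)$ of rational numbers in $(0,1]$ whose sum exceeds $1$. A configuration is \emph{$\bw$-admissible} if every set of coinciding points has total weight at most $1$. When all the $a_i$ are equal, compactifications modeled on that of Fulton and MacPherson \cite{FM} were constructed in \cite{CGK,KS,Routis,GR}, together with flat families of pointed degenerations. As in \cite{GGG}, a compactification for a general cage is called \emph{geometric} if it inherits such a family; see Section~\ref{sec:families}.

The combinatorial objects are the polypermutohedral variety $P_\ba$ of Crowley, Huh, Larson, Simpson and Wang \cite{CHLSW} and the polystellahedral variety $PS_\ba$ of Eur and Larson \cite{EL}. For the cage $\one^{n-1}=(1,\dots,1)$, the first is the permutohedral variety, which is the Losev-Manin space $\Mbar^{LM}_{0,n+1}$ \cite{LM}. Write $\ba^-=(a_1,\dots,a_{n-1})$. The first theorem is proved in Section~\ref{sec:perm}.

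\begin{theorem}[{\cite[Theorem~1.1]{GGG}}]\label{thm:perm}
Let $\ba$ be a cage and $\bw$ a weight vector, both of length $n$. The space of configurations of $n$ distinct points in the flag, modulo scaling and translation by $\CC^{a_n}$, has a smooth, projective, geometric compactification $T^\ba_\bw$. The complement of the $\bw$-admissible configurations in $T^\ba_\bw$ is a simple normal crossings divisor. Moreover:
\begin{itemize}
\item[(i)] For $\bw=(\varepsilon_1,\dots,\varepsilon_{n-1},1)$ with $\sum\varepsilon_i\leq1$, the variety $T^\ba_{LM}:=T^\ba_\bw$ is isomorphic to $P_{\ba^-}$.
\item[(ii)] For $T^\ba:=T^\ba_{(1,\dots,1)}$, there are morphisms
\[
T^\ba\longrightarrow T^\ba_{LM}\longrightarrow\PP^{a_1+\dots+a_{n-1}-1},
\]
each a composition of blow-ups along smooth centers.
\item[(iii)] There is a Zariski locally trivial fibration $T^\ba_{LM}\to\prod_{i=1}^{n-1}\PP^{a_i-1}$ with fiber $\Mbar^{LM}_{0,n+1}$. It is nontrivial unless the base or the fiber is a point, that is, unless $a_1=1$ or $n=2$. Outside these cases, $T^\ba_{LM}$ is not even isomorphic as a variety to the product of the base and the fiber.
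\end{itemize}
\end{theorem}

The second theorem concerns configurations before any group is divided out. It is proved in Section~\ref{sec:stell}.

\begin{theorem}[{\cite[Theorem~1.2]{GGG}}]\label{thm:stell}
Let $\ba$ be a cage of length $n$. The space $\prod_{i=1}^n\CC^{a_i}$ of all configurations has a smooth, projective, geometric compactification $\PP^{[\ba]}_H$ with simple normal crossings boundary. Moreover:
\begin{itemize}
\item[(i)] $\PP^{[\ba]}_H$ is obtained from $\prod_{i=1}^n\PP^{a_i}$ by successive blow-ups along smooth torus-invariant centers, and so it is toric.
\item[(ii)] $\PP^{[\ba]}_H\cong PS_\ba$.
\item[(iii)] For any cage $\ba^+=(a_1,\dots,a_n,a_{n+1})$ extending $\ba$, the variety $T^{\ba^+}_{LM}$ is the geometric quotient by $\Gm$ of an open subset $(\PP^{[\ba]}_H)^\circ\subsetneq\PP^{[\ba]}_H$.
\end{itemize}
\end{theorem}

The varieties in these statements are the ones defined in \cite{GGG}. We have made explicit the shifts $\ba^\pm$, which are forced by dimension and appear in Section~3.3 and in the introductory diagram of that paper. We have also recorded the two degenerate cases in Theorem~\ref{thm:perm}(iii), in which every fibration is trivial.

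The proofs in \cite{GGG} take smoothness, normal crossings and the freedom to reorder blow-ups from Li's theory of wonderful compactifications \cite{Li}. The toric statements are then proved with fans. This involves nested sets and star subdivisions \cite{FY}, the normal fans computed in \cite{CHLSW,EL}, a splitting of fans, and a sequence of intermediate fans indexed by ``compatible triples''. We use none of these. They are replaced by two observations.
\begin{itemize}
\item Near a given configuration, the moduli space is a product of an affine space and of one factor for each cluster of coinciding points. Each such factor is a vector space or a line bundle over a smaller moduli space. A single induction then gives smoothness, normal crossings and all the blow-up sequences (Proposition~\ref{prop:induction}).
\item If the pairwise sums of some invertible ideals are invertible, then all their sums are (Lemma~\ref{lem:pairs}). Hence both toric compactifications are determined by pairs of points, and their polytopes can be read off as Minkowski sums.
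\end{itemize}
The fibration and the quotient come from writing each point as a scalar times a direction. Nontriviality follows from one intersection number. Apart from textbook facts, we quote only the Losev-Manin theorem, which names the fiber, and the existence of the families to which the word ``geometric'' refers.

Several of the ideas have earlier sources. Closures in products of projective spaces, and the line bundle in Lemma~\ref{lem:cone}, are due to De Concini and Procesi \cite{DP}. The local decomposition in Lemma~\ref{lem:product} underlies the screens of \cite{FM} and the conical compactifications of MacPherson and Procesi \cite{MP}. Blowing up a product of ideals is the point of view of \cite[Theorem~1.3]{Li} and \cite{GR}. Thus Section~\ref{sec:induction} is a direct proof of a special case of known general theorems. The replacement of weights by families of sets is borrowed from the theory of weighted curves \cite{AG,BB}. Minkowski sums of simplices are studied in \cite{Postnikov}; for the polypermutohedron see \cite[Appendix~A]{CHLSW}. The description of the Losev-Manin space by pairs appears in \cite{BaBl}, and $PS_\ba$ is defined in \cite{EL} as a closure in a product of projective spaces. Finally, the fibration for constant cages was found in \cite{GGGR}, and the stellahedral variety is described as a blow-up of $(\PP^1)^n$ in \cite{EHL}.

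\setcounter{tocdepth}{2}
\tableofcontents

\section{Preliminaries}

We work over $\CC$. Varieties are irreducible, and $\PP(V)$ is the space of lines in $V$.

\subsection{Notation}
Let $[n]=\{1,\dots,n\}$. Given a cage $\ba$ of length $n$, put $E_i=\CC^{a_i}$, so that $E_n\subseteq\dots\subseteq E_1$. For $S\subseteq[n]$, let $E_S=\bigoplus_{i\in S}E_i$, and let $A_S$ be the index set of the coordinates $x_\alpha$ of $E_S$. The image in $E_S$ of a configuration $p\in E_{[n]}$ is $p_S$. We write $A=A_{[n]}$, and we abbreviate the subscript $\{i,j\}$ to $ij$, allowing $i=j$.

\subsection{Polypermutohedra and polystellahedra}
Let $\Pi_n\subseteq\RR^n$ be the convex hull of the permutations of $(1,\dots,n)$. Let $\pi:\RR^A\to\RR^n$ add up the coordinates in each block $A_i$. The \emph{polypermutohedron} and the \emph{polystellahedron} with cage $\ba$ are
\[
Q=\{x\in\RR^A_{\geq0}\mid\pi(x)\in\Pi_n\},\qquad
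Q'=\{x\in\RR^A_{\geq0}\mid\pi(x)\leq y\text{ for some }y\in\Pi_n\},
\]
where $\leq$ is taken coordinatewise. Their inner normal fans define the toric varieties $P_\ba$ and $PS_\ba$, with tori $(\CC^*)^A/\CC^*$ and $(\CC^*)^A$.

\begin{lemma}\label{lem:toric}
Let
\[
Y_\ba\subseteq\prod_{i\leq j}\PP(E_{ij})\qquad\text{and}\qquad Y'_\ba\subseteq\prod_{i\leq j}\PP(\CC\oplus E_{ij})
\]
be the closures of the images of $(\CC^*)^A$ under $p\mapsto([p_{ij}])$ and $p\mapsto([1:p_{ij}])$. Their normalizations are $P_\ba$ and $PS_\ba$, respectively.
\end{lemma}

\begin{proof}
For $c\in\RR^A$, put $\mu_i=\max_{\alpha\in A_i}c_\alpha$, and let $\mu_{(1)}\leq\dots\leq\mu_{(n)}$ be these numbers in order. Then
\[
\max_{x\in Q}\,\langle c,x\rangle=\max_{y\in\Pi_n}\sum_iy_i\mu_i=\sum_kk\,\mu_{(k)}=\sum_{i\leq j}\max(\mu_i,\mu_j).
\]
The same holds for $Q'$ with $\max(\mu_i,0)$ in place of $\mu_i$. Comparing support functions gives
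\[
Q=\sum_{i\leq j}\conv\{e_\alpha\mid\alpha\in A_{ij}\},\qquad
Q'=\sum_{i\leq j}\conv\{0,e_\alpha\mid\alpha\in A_{ij}\}.
\]
So, after the Segre embedding, the two maps are given by sets of monomials with Newton polytopes $Q$ and $Q'$. The differences of the exponents include all $e_\alpha-e_\beta$ in the first case and all $e_\alpha$ in the second, so they generate the respective character lattices. For such a monomial map, the normalization of the closure of the image is the toric variety of the Newton polytope \cite[Sections~2.1 and~3.A]{CLS}.
\end{proof}

\subsection{Blow-ups along several centers}
Let $Z_1,\dots,Z_r\subsetneq X$ be closed subschemes of a variety. By the \emph{blow-up of $X$ along $Z_1,\dots,Z_r$} we mean the blow-up of the product of their ideals. Its \emph{interior} is the open set $X\setminus\bigcup Z_k$, and its \emph{boundary} is the complement of the interior. The \emph{strict transform} of a subvariety of $X$ is the closure of its intersection with the interior. We use the following standard facts \cite[Section~II.7]{Hartshorne}, \cite[Tags 0805 and 080A]{Stacks}.
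\begin{itemize}
\item[(B1)] The blow-up may be computed by blowing up the pullbacks of the ideals one at a time, in any order. Invertible factors of an ideal may be discarded at each step.
\item[(B2)] Blowing up commutes with flat base change. In particular, the blow-up of a product along centers pulled back from the factors is the product of the blow-ups.
\item[(B3)] For $r\geq1$, the blow-up is the closure of the interior in $\prod_k\Bl_{Z_k}X$. If each $Z_k$ is the base scheme of a linear system with rational map $f_k$, the blow-up is the closure of the graph of $(f_1,\dots,f_r)$.
\item[(B4)] If a subvariety $Y\subseteq X$ meets the interior, its strict transform is the blow-up of $Y$ along the schemes $Z_k\cap Y$.
\end{itemize}

\begin{lemma}\label{lem:pairs}
Let $\cL_1,\dots,\cL_m$ be invertible fractional ideals on a variety. If every $\cL_i+\cL_j$ is invertible, then so is $\sum_{i\in S}\cL_i$ for every nonempty $S\subseteq[m]$.
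\end{lemma}

\begin{proof}
Work in a local ring. By Nakayama's lemma, the principal module $\cL_i+\cL_j$ equals $\cL_i$ or $\cL_j$. So the $\cL_i$ are totally ordered by inclusion, and each sum equals its largest term.
\end{proof}

\subsection{Fulton-MacPherson spaces and their families}\label{sec:families}
We recall two flat families. Fix an integer $d\geq1$ and a weight vector $\bw$.
\begin{itemize}
\item[(F1)] The weighted Fulton-MacPherson space of $\CC^d$ \cite{Routis} is the blow-up of $(\CC^d)^n$ along the diagonals $\{p_i=p_j\text{ for all }i,j\in I\}$ with $\sum_{i\in I}w_i>1$. Its fiber $T^\bw_{d,n}$ over the origin carries a flat family with $n$ sections, whose fibers are $\bw$-stable pointed rooted trees of projective spaces \cite{GR}.
\item[(F2)] Let $H\subseteq\PP^d$ be a hyperplane. The Kim-Sato space $(\PP^d)^{[n]}_H$ is the blow-up of $(\PP^d)^n$ along the loci $\{p_i\in H\text{ for all }i\in S\}$ with $\emptyset\neq S\subseteq[n]$. It carries a flat family of stable degenerations of $\PP^d$ with $n$ marked smooth points away from $H$ \cite[Theorem~1]{KS}.
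\end{itemize}
A compactification for the cage $\ba$ is \emph{geometric} if the inclusions $E_i\subseteq\CC^d$, where $d=a_1$, induce a closed immersion of it into the corresponding space above. It then inherits the flat family and the marked points by pullback. This is how the ``universal'' families of \cite{GGG} are defined, and it is our only use of (F1) and (F2).

\section{Weighted points in a flag and the polypermutohedral variety}\label{sec:perm}

We construct $T^\ba_\bw$ in Subsection~\ref{sec:construction} and carry out the induction in Subsection~\ref{sec:induction}. The Losev-Manin case occupies Subsections~\ref{sec:LM} and~\ref{sec:fibration}. Subsection~\ref{sec:proof1} assembles the proof of Theorem~\ref{thm:perm}.

\subsection{The compactification}\label{sec:construction}
For nonempty $B\subseteq[n]$, let
\[
V_B=E_B/E_{\max B},
\]
where $E_{\max B}$ is embedded diagonally. This is the space of configurations labeled by $B$, modulo translation. A configuration is zero in $V_B$ exactly when all its points coincide. For nonempty $I\subseteq B$, forgetting points gives a linear surjection $V_B\to V_I$. Its kernel $\Delta_I\subseteq V_B$ is the locus where the points labeled by $I$ coincide. We call both $\Delta_I$ and $\delta_I=\PP(\Delta_I)\subseteq\PP(V_B)$ the \emph{$I$-diagonal}.

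Let $\cG$ be an \emph{upper family}, meaning a collection of subsets of $[n]$, each with at least two elements, that is closed under taking supersets. Its members are called \emph{heavy}, and all other subsets \emph{light}. The main example is $\cG_\bw=\{I\mid\sum_{i\in I}w_i>1\}$.

\begin{definition}\label{def:T}
For nonempty $B\subseteq[n]$, let $F_B$ be the blow-up of $V_B$ along the $\Delta_I$ with $I\subseteq B$ heavy. For heavy $B$, let $T_B$ be the blow-up of $\PP(V_B)$ along the $\delta_I$ with $I\subsetneq B$ heavy. When $B=[n]$ we write $F(\cG)$ and $T(\cG)$, and we set $T^\ba_\bw=T(\cG_\bw)$.
\end{definition}

If $B$ is light, then $F_B=V_B$. The interior of $T^\ba_\bw$ is the space of $\bw$-admissible configurations modulo translation and scaling. By (B3),
\begin{equation}\label{eq:closure}
T^\ba_\bw=\text{the closure of the image of }\ \PP(V_{[n]})\dashrightarrow\prod_{I\in\cG_\bw}\PP(V_I).
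\end{equation}

\subsection{Induction on the number of points}\label{sec:induction}
The first lemma describes $F_B$ in terms of $T_B$. The second describes $T_B$ in terms of the $F_{B'}$ with $B'\subsetneq B$.

\begin{lemma}\label{lem:cone}
If $B$ is heavy, then $F_B$ is the total space of the pullback of $\mathcal O_{\PP(V_B)}(-1)$ to $T_B$. On $F_B$, for each nonempty $I\subseteq B$, the pullback of the ideal of $\Delta_I$ is the ideal of the zero section times the pullback of the ideal of $\delta_I$.
\end{lemma}

\begin{proof}
Blow up $\Delta_B=\{0\}$ first. This gives the total space of $\mathcal O(-1)$ over $\PP(V_B)$. In a local trivialization, the map to $V_B$ is $(t,x)\mapsto tx$, so a linear form $f$ pulls back to $tf(x)$. This gives the factorization of the ideals. Now discard the factor $t$ by (B1), and apply (B2) to the projection to $\PP(V_B)$.
\end{proof}

\begin{remark}\label{rem:same}
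In \cite{GGG}, the space $T^\ba_\bw$ is defined as the fiber over the origin of the wonderful compactification $\CC^{[\ba]}_\bw$ of $E_{[n]}$ along its heavy diagonals. Since $E_{[n]}\cong E_n\times V_{[n]}$, facts (B2) and (B3) give $\CC^{[\ba]}_\bw=E_n\times F(\cG_\bw)$. By Lemma~\ref{lem:cone}, the fiber is the zero section $T(\cG_\bw)$. So the two definitions agree. In particular $T^\bd_\bw=T^\bw_{d,n}$ for $\bd=(d,\dots,d)$.
\end{remark}

A point $x\in\PP(V_B)$ partitions $B$ into \emph{clusters}, the maximal sets of labels whose points coincide. There are at least two clusters.

\begin{lemma}\label{lem:product}
Let $B$ be heavy, and let $x\in\PP(V_B)$ have clusters $B_1,\dots,B_k$. There are a neighborhood $U$ of $x$ and an open immersion
\[
U\hookrightarrow\Aff^r\times V_{B_1}\times\dots\times V_{B_k}
\]
such that $\delta_I\cap U$ is the pullback of $\Delta_I\subseteq V_{B_j}$ if $I\subseteq B_j$, and is empty if $I$ lies in no cluster. Consequently, $T_B$ and $\Aff^r\times F_{B_1}\times\dots\times F_{B_k}$ are isomorphic over $U$, compatibly with their boundaries.
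\end{lemma}

\begin{proof}
Write $x=[v]$. The forgetful map $V_B\to\prod_jV_{B_j}$ is surjective because the $B_j$ are disjoint, and its kernel contains $v$. Choose a linear form $\ell$ with $\ell(v)=1$. The map remains surjective on the affine chart $\{\ell=1\}$, since a preimage can be corrected by a multiple of $v$. An affine-linear surjection is a projection, so the chart is isomorphic to $\Aff^r\times\prod_jV_{B_j}$. For $I\subseteq B_j$, the map $V_B\to V_I$ factors through $V_{B_j}$, so $\delta_I$ is pulled back from that factor. The other $\delta_I$ do not contain $x$, and we obtain $U$ by removing them from the chart. The last assertion follows from (B2).
\end{proof}

\begin{proposition}\label{prop:induction}
Let $X$ be one of the varieties $F_B$ or $T_B$.
\begin{itemize}
\item[(1)] $X$ is smooth, and its boundary is a simple normal crossings divisor.
\item[(2)] Let $K\subseteq B$ be a maximal light subset of $[n]$ with $|K|\geq2$. Then the strict transform $Z\subseteq X$ of the $K$-diagonal is smooth, and the ideal of the $K$-diagonal pulls back to the ideal of $Z$ times an invertible ideal.
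\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|B|$. If $B$ is light, then $F_B=V_B$ has empty boundary. In (2) we then have $K=B$, and $Z$ is the origin.

Let $B$ be heavy. Both assertions are Zariski local on $X$. To prove them for $T_B$, we may therefore replace it by a product $\Aff^r\times\prod_jF_{B_j}$ as in Lemma~\ref{lem:product}. Each $B_j$ is smaller than $B$, so (1) holds for each factor, and hence for the product. In (2), if $K$ lies in no cluster, then $\delta_K\cap U$ is empty and there is nothing to prove. If $K\subseteq B_j$, then the ideal and the strict transform are both pulled back from the factor $F_{B_j}$, where (2) holds.

By Lemma~\ref{lem:cone}, $F_B$ is a line bundle over $T_B$, and its boundary is the zero section together with the preimage of the boundary of $T_B$. This gives (1) for $F_B$. The strict transform of $\Delta_K$ is the preimage of that of $\delta_K$, and the two pulled-back ideals differ by the invertible ideal of the zero section. This gives (2).
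\end{proof}

\begin{corollary}\label{cor:blowups}
Let $\cG\subseteq\cG'$ be upper families, and list the sets $K\in\cG'\setminus\cG$ in any order of nonincreasing size. Then $F(\cG')$ is obtained from $F(\cG)$ by blowing up the strict transforms of the $K$-diagonals in this order. All centers and all intermediate varieties are smooth. If $\cG\neq\emptyset$, the same holds for $T(\cG')$ and $T(\cG)$.
\end{corollary}

\begin{proof}
The first set $K$ in the list is a maximal light set for $\cG$, so $\cG\cup\{K\}$ is again an upper family. By (B1) and Proposition~\ref{prop:induction}(2), passing from $\cG$ to $\cG\cup\{K\}$ blows up the smooth strict transform of the $K$-diagonal. Repeat with $\cG\cup\{K\}$ in place of $\cG$.
\end{proof}

\subsection{The Losev-Manin weights}\label{sec:LM}
For the weights in Theorem~\ref{thm:perm}(i), the heavy sets form the family
\[
\cG_{LM}=\{S\cup\{n\}\mid\emptyset\neq S\subseteq[n-1]\}.
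\]
Translating $p_n$ to the origin identifies $V_{S\cup\{n\}}$ with $E_S$. So \eqref{eq:closure} becomes
\begin{equation}\label{eq:LM}
T^\ba_{LM}=\text{the closure of the image of }\ \PP(E_{[n-1]})\dashrightarrow\prod_{\emptyset\neq S\subseteq[n-1]}\PP(E_S).
\end{equation}
The interior is the locus where $p_1,\dots,p_{n-1}$ are all nonzero.

\begin{proposition}\label{prop:LM}
The projection to the factors with $|S|\leq2$ is an isomorphism $T^\ba_{LM}\to Y_{\ba^-}$. Consequently $T^\ba_{LM}\cong P_{\ba^-}$.
\end{proposition}

\begin{proof}
The image of the projection is $Y=Y_{\ba^-}$. Fix a coordinate $x_\beta$ of $E_{[n-1]}$. Each ratio $x_\alpha/x_\beta$ is a rational function on some factor $\PP(E_{ij})$, and hence on $Y$. Let $\cL_i$ be the fractional ideal on $Y$ generated by the ratios with $\alpha\in A_i$. The rational map $Y\dashrightarrow\PP(E_S)$ is a morphism if and only if $\sum_{i\in S}\cL_i$ is invertible. This holds for $|S|\leq2$ by the definition of $Y$, and hence for all $S$ by Lemma~\ref{lem:pairs}. By \eqref{eq:LM}, $T^\ba_{LM}$ is then the graph of a morphism defined on $Y$, so it is isomorphic to $Y$. In particular $Y$ is smooth by Proposition~\ref{prop:induction}, and Lemma~\ref{lem:toric} gives $Y\cong P_{\ba^-}$.
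\end{proof}

In particular, $T^{\one^n}_{LM}\cong P_{\one^{n-1}}\cong\Mbar^{LM}_{0,n+1}$.

\subsection{The fibration and its nontriviality}\label{sec:fibration}
Put $W=\prod_{i=1}^{n-1}\PP(E_i)$ and $\Mbar=T^{\one^n}_{LM}$. Let $q:T^\ba_{LM}\to W$ be the projection to the factors of \eqref{eq:LM} with $|S|=1$. It records the directions of the points. Cover $W$ by products $U$ of standard affine charts. We regard a point of $U$ as a tuple $u=(u_i)$ of vectors $u_i\in E_i$, each with a prescribed coordinate equal to $1$.

\begin{proposition}\label{prop:fibration}
For each $U$, the map $(u,[t_i])\mapsto[t_iu_i]$, defined for $t\in(\CC^*)^{n-1}$, extends to an isomorphism $U\times\Mbar\cong q^{-1}(U)$ over $U$. If $W$ and $\Mbar$ both have positive dimension, then the variety $T^\ba_{LM}$ is not isomorphic to $W\times\Mbar$.
\end{proposition}

\begin{proof}
For each $S$, the map $(t_i)_{i\in S}\mapsto(t_iu_i)_{i\in S}$ makes $U\times\CC^S$ a subbundle of $U\times E_S$. These maps give a closed immersion
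\[
U\times\prod_{|S|\geq2}\PP(\CC^S)\hookrightarrow U\times\prod_{|S|\geq2}\PP(E_S).
\]
It carries the product of $U$ and the interior of $\Mbar$ onto the part of the interior of $T^\ba_{LM}$ lying over $U$. Taking closures and using \eqref{eq:LM} proves the first claim.

Let $b=\dim W$ and $f=\dim\Mbar$. The pullback $\eta$ of the hyperplane class under the birational morphism $T^\ba_{LM}\to\PP(E_{[n-1]})$ satisfies $\eta^{b+f}=1$. On the other hand, $\Pic(W\times\Mbar)=\Pic W\oplus\Pic\Mbar$, because $W$ is a product of projective spaces. For $\xi\in\Pic W$ and $\zeta\in\Pic\Mbar$ we have
\[
(\xi+\zeta)^{b+f}=\binom{b+f}{b}(\xi^b)(\zeta^f).
\]
If $b,f\geq1$, the binomial coefficient is at least $2$, so this integer is never $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perm}}\label{sec:proof1}

\begin{proof}
The variety $T^\ba_\bw$ is projective, and the configurations of distinct points form a dense open subset of its interior. Smoothness and normal crossings are Proposition~\ref{prop:induction}(1).

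Let $\bd=(a_1,\dots,a_1)$. The inclusions $E_i\subseteq E_1$ induce linear maps from the spaces $V_I$ for $\ba$ to those for $\bd$. They commute with forgetting points. They are injective, since in both spaces a configuration is zero exactly when its points coincide. By \eqref{eq:closure} and Remark~\ref{rem:same}, they induce a closed immersion $T^\ba_\bw\hookrightarrow T^\bd_\bw=T^\bw_{a_1,n}$. So $T^\ba_\bw$ is geometric.

Part (i) is Proposition~\ref{prop:LM}, and part (iii) is Proposition~\ref{prop:fibration}. For part (ii), apply Corollary~\ref{cor:blowups} to
\[
\{[n]\}\subseteq\cG_{LM}\subseteq\cG_{(1,\dots,1)},
\]
and note that $T(\{[n]\})=\PP(V_{[n]})=\PP^{a_1+\dots+a_{n-1}-1}$.
\end{proof}

\section{Points away from infinity and the polystellahedral variety}\label{sec:stell}

We now deduce Theorem~\ref{thm:stell} from the same results. The three subsections below treat its three parts, and the last one assembles the proof.

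\subsection{The Kim-Sato compactification for a flag}
Let $\PP^\ba=\prod_{i=1}^n\PP(\CC\oplus E_i)$, with coordinates $[h_i:v_i]$ on the $i$th factor, so that $p_i=v_i/h_i$. For nonempty $S\subseteq[n]$, let $H_S=\{h_i=0\text{ for all }i\in S\}$.

\begin{definition}
The variety $\PP^{[\ba]}_H$ is the blow-up of $\PP^\ba$ along all the $H_S$.
\end{definition}

By (B3), this is the variety of the same name in \cite{GGG}. Its interior is $E_{[n]}$.

Its local model is the blow-up $\widetilde{\CC}^m$ of $\CC^m$ along all the coordinate subspaces $\{h_i=0\text{ for all }i\in S\}$ with $\emptyset\neq S\subseteq[m]$. This is $F(\cG_{LM})$ for the cage $\one^{m+1}$, with the last point placed at the origin.

\begin{proposition}\label{prop:KS}
The variety $\PP^{[\ba]}_H$ is smooth, with simple normal crossings boundary. It is obtained from $\PP^\ba$ by blowing up the strict transforms of the $H_S$ in any order of nonincreasing $|S|$. These centers are smooth and torus-invariant.
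\end{proposition}

\begin{proof}
A product of standard affine charts of $\PP^\ba$ has the form $\Aff^r\times\CC^m$, where the coordinates of $\CC^m$ are those $h_i$ that have not been set equal to $1$. The $H_S$ that meet the chart are the pullbacks of the above coordinate subspaces. By (B2), the part of $\PP^{[\ba]}_H$ over the chart is $\Aff^r\times\widetilde{\CC}^m$. Now apply Proposition~\ref{prop:induction}(1), and apply Corollary~\ref{cor:blowups} to $\emptyset\subseteq\cG_{LM}$. Each $H_S$ is torus-invariant, and hence so are its strict transforms.
\end{proof}

\subsection{Identification with the polystellahedral variety}

\begin{proposition}\label{prop:PS}
We have $\PP^{[\ba]}_H\cong Y'_\ba\cong PS_\ba$.
\end{proposition}

\begin{proof}
In the product containing $Y'_\ba$, the factors with $i=j$ form $\PP^\ba$. So $Y'_\ba$ is the closure of the graph of the rational maps
\[
[h_ih_j:h_jv_i:h_iv_j]:\ \PP^\ba\dashrightarrow\PP(\CC\oplus E_{ij}),\qquad i<j.
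\]
On any chart, $h_i$ and the entries of $v_i$ generate the unit ideal. The base ideal of this map is therefore
\[
h_j\cdot(h_i,v_i)+h_i\cdot(h_j,v_j)=(h_i,h_j).
\]
By (B3), $Y'_\ba$ is the blow-up of $\PP^\ba$ along the $H_{ij}$ with $i<j$. On it, the pullbacks of the ideals $(h_i)$ are invertible, and so are their pairwise sums. By Lemma~\ref{lem:pairs}, the pullback of the ideal of every $H_S$ is invertible. Hence $\PP^{[\ba]}_H\cong Y'_\ba$ by (B1). This variety is smooth, so it is $PS_\ba$ by Lemma~\ref{lem:toric}.
\end{proof}

\subsection{The quotient by scaling}
Let $\Gm$ act on $\PP^\ba$ by scaling all the points $p_i$. The action preserves each $H_S$, so it lifts to $\PP^{[\ba]}_H$. Let $\Omega\subsetneq\PP^\ba$ be the invariant open set where no point is at the origin and not all points are at infinity. Let $(\PP^{[\ba]}_H)^\circ$ be the preimage of $\Omega$.

\begin{proposition}\label{prop:quotient}
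The rational map $p\mapsto[p]\in\PP(E_{[n]})$ extends to a Zariski locally trivial principal $\Gm$-bundle $(\PP^{[\ba]}_H)^\circ\to T^{\ba^+}_{LM}$.
\end{proposition}

\begin{proof}
We use the notation of Subsection~\ref{sec:fibration} for the cage $\ba^+$, so that $W=\prod_{i=1}^n\PP(E_i)$ and $\Mbar=T^{\one^{n+1}}_{LM}$. Taking directions gives a morphism $\Omega\to W$. A point of $\Omega$ over a chart $U$ is written uniquely as $([h_i:u_i])_i$ with $u\in U$ and $h\in\CC^n\setminus\{0\}$. An element $\lambda\in\Gm$ acts by $h\mapsto\lambda^{-1}h$.

By (B2), the part of $(\PP^{[\ba]}_H)^\circ$ over $U$ is $U\times N$, where $N\subseteq\widetilde{\CC}^n$ is the preimage of $\CC^n\setminus\{0\}$. By Lemma~\ref{lem:cone}, $N$ is the complement of the zero section in a line bundle over $\Mbar$. Thus $h\mapsto[h]$ extends to a Zariski locally trivial principal $\Gm$-bundle $N\to\Mbar$.

By Proposition~\ref{prop:LM}, the maps $[h_i:h_j]$ embed $\Mbar$ in $\prod_{i<j}\PP^1$. Exchanging the two coordinates in every factor therefore gives an automorphism $\iota$ of $\Mbar$ that extends $[h_i]\mapsto[1/h_i]$. Using Proposition~\ref{prop:fibration}, we obtain a principal $\Gm$-bundle
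\[
U\times N\longrightarrow U\times\Mbar\xrightarrow{\ \mathrm{id}\times\iota\ }U\times\Mbar\cong q^{-1}(U)
\]
that commutes with the projections to $U$. It sends a general configuration $p=(u_i/h_i)_i$ to $[p]$. This description does not involve $U$, so these maps agree on overlaps and glue.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stell}}

\begin{proof}
The variety $\PP^{[\ba]}_H$ is projective by construction. For $d=a_1$, the centers $H_S$ are the scheme-theoretic intersections of $\PP^\ba\subseteq(\PP^d)^n$ with the centers in (F2). By (B4), $\PP^{[\ba]}_H$ is a closed subvariety of $(\PP^d)^{[n]}_H$, so it is geometric. Smoothness, normal crossings and part (i) are Proposition~\ref{prop:KS}. Part (ii) is Proposition~\ref{prop:PS}. A principal bundle is a geometric quotient, so Proposition~\ref{prop:quotient} gives part (iii).
\end{proof}

\end{document}
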